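\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\newcommand{\T}{\mathbb T^2}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}

\begin{document}

\title{\textbf{Sharp viscosity-independent estimates of the number of unstable modes of the damped 2D Navier--Stokes and Euler equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for a smooth force of arbitrary size the number of unstable modes of every stationary solution of the damped 2D Navier--Stokes equations is bounded uniformly in the viscosity, including zero viscosity. The bound is proportional to the area of the torus measured in units of the forcing scale, and this order is sharp. The set of stationary solutions of the damped Euler equations is finite dimensional, and it is finite for almost every force. The whole attractor is finite dimensional if material lines are stretched more slowly than the friction acts.

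\smallskip\noindent\textbf{Keywords.} Damped Euler equations, Euler--Bardina equations, attractors, instability index, dimension estimates
\end{abstract}

\section{Introduction}

Lower bounds for the dimension of attractors in hydrodynamics are usually obtained by counting the unstable modes of a stationary solution \cite{BV,Liu}. Upper bounds come from trace formulas, in which the viscosity has to absorb the nonlinear term, and they blow up as the viscosity vanishes. We study this limit for the system with Ekman friction
\begin{equation}\label{NS}
\partial_tu+(u,\nabla)u+\gamma u+\nabla p=\nu\Delta u+g,\qquad \Div u=0,
\end{equation}
on the torus $\T=(0,L)^2$. Here $\gamma>0$, $\nu\ge0$, the force $g$ is time independent and divergence free, and $u$, $g$ have mean value zero.

For $\nu=0$ this is the damped Euler system. Its attractor was constructed in \cite{Il,CVZ}, and its stationary solutions were studied in \cite{BCT,Saut}. For $\nu>0$ Ilyin, Miranville and Titi \cite{IMT} proved that
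\begin{equation}\label{known}
\dim_F\mathscr A_\nu\le c\,\frac{\|\curl g\|_{L^2}^2}{\nu\gamma^3},
\end{equation}
and a bound of the same order in $\nu$ holds for the number of determining modes \cite{IT}. Ilyin and Zelik \cite{IZ} obtained \eqref{known}, with $\gamma\alpha$ in place of $\nu$, for the damped Euler--Bardina system
\begin{equation}\label{Bardina}
(1-\alpha\Delta)(\partial_t\bar u+\gamma\bar u)+(\bar u,\nabla)\bar u+\nabla p=g,\qquad\Div\bar u=0.
\end{equation}
Both estimates are order-sharp, and it is suggested in \cite{IZ} that the attractor of the damped Euler system may be infinite dimensional.

The forces that prove sharpness, however, oscillate with wavelength $\sqrt{\nu/\gamma}$ or $\sqrt\alpha$. They do not show whether a \emph{fixed} smooth force can excite more and more unstable modes as the regularization is removed. To keep track of the scale $\ell\le L$ of the force, we denote by $\mathcal G(A,\ell)$, $A\ge1$, the set of forces with
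\begin{equation}\label{class}
\max\left\{\ell^{-1}\|g\|_{L^\infty},\ \|\curl g\|_{L^\infty},\ \ell\,\|\nabla\curl g\|_{L^\infty}\right\}\le A\gamma^2 .
\end{equation}
Every force with Lipschitz $\curl g$ lies in such a class, and no smallness of $A$ is assumed. We take $0\le\nu\le\gamma\ell^2$, since for larger $\nu$ the right-hand side of \eqref{known} is already $O(A^2L^2/\ell^2)$.

Let $\mathcal R_\nu(g)$ be the set of stationary $H^1$ solutions of \eqref{NS}. For $u\in\mathcal R_\nu(g)$ let $n(u)$ be the total algebraic multiplicity of the eigenvalues with $\operatorname{Re}\sigma\ge0$ of the linearization at $u$. Our main result is the two-sided estimate
\begin{equation}\label{main}
c\left(\frac L\ell\right)^2\le\ \sup_{g\in\mathcal G(A,\ell)}\ \sup_{u\in\mathcal R_\nu(g)}n(u)\ \le C(A)\left(\frac L\ell\right)^2,\qquad 0\le\nu\le\gamma\ell^2 .
\end{equation}
The upper bound holds without further conditions. The lower bound holds if $A$ exceeds an absolute constant and $L/(2\pi\ell)\ge2$ is an integer. Thus the number of unstable modes is governed by the forcing scale and not by the viscous scale. For a fixed smooth force no stationary solution, known or unknown, can give a lower bound for $\dim_F\mathscr A_\nu$ that grows as $\nu\to0$ by counting unstable modes. To our knowledge, such bounds were previously available only for particular flows (see, for instance, \cite{LLS}) or when the vorticity is known to be regular.

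The lack of regularity is the main difficulty. At a saddle point $u=\lambda(x_1,-x_2)$ the equation $u\cdot\nabla\omega+\gamma\omega=0$ has the solution $|x_2|^{\gamma/\lambda}$, which is not in $H^1$ for $\lambda\ge2\gamma$. This H\"older exponent is familiar from turbulence with drag \cite{NOAG}, and known Lipschitz bounds for the vorticity require large damping (see, for instance, \cite{BFZ}). In the energy norm, a saddle with $\lambda>\gamma$ even produces unstable essential spectrum \cite{SL}. We work instead with perturbations of the vorticity in $L^1$.

The paper is arranged as follows. Section~2 contains a priori estimates on the attractor. In section~3 we prove the upper bound in \eqref{main}, and the same bound for the dimension of $\mathcal R_\nu(g)$ and for the number of modes that determine its elements. We also show that the attractor of the damped Euler system obeys this bound if material lines grow at an exponential rate less than $\gamma$. The lower bound is proved in section~4. In section~5 we extend to $\nu=0$ the theorem of Foias and Temam \cite{FT} on the generic finiteness of the set of stationary solutions, and we prove that spectral stability implies nonlinear stability for the damped Euler system. The stationary solutions of \eqref{Bardina} are those of \eqref{NS} with $\nu=\gamma\alpha$. Hence the results on the dimension and the cardinality of $\mathcal R_\nu(g)$ hold for the Euler--Bardina model uniformly in $\alpha$.

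All of this rests on an inequality proved in the Appendix. For \emph{every} stationary incompressible $C^{1,\beta}$ field $u$ in the plane, and however weak the damping, the solution of $u\cdot\nabla\theta+\gamma\theta-\nu\Delta\theta=f$ with Lipschitz $f$ satisfies
$$
\int_{B_r}|\nabla\theta|\,dx\le Cr^{1+\delta},\qquad\delta>0,
$$
uniformly in $\nu$ and in the centre of the disc $B_r$.

We do not decide whether the whole attractor of the damped Euler system is finite dimensional for every smooth force: our result on the whole attractor is conditional. We also do not estimate the number of unstable eigenvalues of \eqref{Bardina}, and the constant $C(A)$ is not made explicit.

\section{A priori estimates}

We measure length in units of $\ell$ and time in units of $1/\gamma$. From now on $\gamma=\ell=1$, $L\ge1$, $0\le\nu\le1$ and $g\in\mathcal G(A,1)$. Unless stated otherwise, constants depend only on $A$; in particular they do not depend on $L$ and $\nu$. Functions on $\T$ are regarded as periodic functions on $\mathbb R^2$, and $\|\cdot\|_q$ is the norm of $L^q(\T)$.

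A \emph{complete trajectory} is a solution of \eqref{NS} that belongs to $L^\infty(\mathbb R,H^1)$. The attractor $\mathscr A_\nu$ is the set of values of all complete trajectories. The vorticity $\omega=\curl u$ solves
$$
\partial_t\omega+u\cdot\nabla\omega+\omega-\nu\Delta\omega=f:=\curl g .
$$
We have $\|\omega(t)\|_\infty\le A$. For $\nu>0$ this is the maximum principle. For $\nu=0$ it follows from the DiPerna--Lions theorem \cite{DL}, by which $L^2$ solutions of the transport equation with a divergence free $H^1$ drift are unique and are carried by the flow. Hence $u$ is log-Lipschitz, and the Feynman--Kac formula gives
\begin{equation}\label{FK}
\omega(t_0,x)=\E\int_0^\infty e^{-t}f(Y_t(x))\,dt,\qquad
Y_t(x)=x-\int_0^tu(t_0-s,Y_s(x))\,ds+\sqrt{2\nu}\,W_t,
\end{equation}
where $W$ is a planar Brownian motion.

The first estimate is known \cite{CZ}. We give a short version of the argument of that paper.

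\begin{lem}\label{L:u}
Every complete trajectory satisfies $|u|\le C$.
\end{lem}

\begin{proof}
Let $U=\sup|u|<\infty$, $R\ge1$, and $E=\sup_{t,x_0}R^{-2}\int_{B_R(x_0)}|u|^2dx$. Up to a constant, the pressure is a Calder\'on--Zygmund operator applied to $u\otimes u$. The part of $u\otimes u$ in $B_{4R}(x_0)$ gives a term with $L^2$ norm at most $CRUE^{1/2}$. The rest gives a term whose oscillation on $B_{2R}(x_0)$ is at most $CE\le CUE^{1/2}$.

We multiply \eqref{NS} by $\chi u$, where $\chi$ is a standard cut-off between $B_R(x_0)$ and $B_{2R}(x_0)$. This gives
$$
\frac12\frac d{dt}\int\chi|u|^2dx+\int\chi|u|^2dx\le CR^2\left(E^{1/2}+\frac{UE}R+\frac E{R^2}\right).
$$
Since the trajectory is bounded on the whole time axis, $E\le C(E^{1/2}+(1+U)E/R)$. With $R=C'(1+U)$ and $C'$ large we obtain $E\le C$.

In a disc $B_r(x)$ the field $u$ differs from the Biot--Savart field of $\omega\mathbf 1_{B_r(x)}$ by a harmonic field. Therefore $|u(x)|\le C(r^{-1}\|u\|_{L^2(B_r(x))}+r)$. Taking $r=R^{1/2}$ we find $U\le C(1+U)^{1/2}$.
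\end{proof}

\begin{lem}\label{L:holder}
There are $\beta\in(0,1)$ and $\Lambda\ge1$, depending only on $A$, such that $\|u(t)\|_{C^{1,\beta}}\le\Lambda$ for every complete trajectory.
\end{lem}

\begin{proof}
Let $m(r)=\sup_t\sup_{|x-y|\le r}|\omega(t,x)-\omega(t,y)|$ and $I(r)=\int_r^1m(s)\,ds/s$. The local Biot--Savart formula and Lemma~\ref{L:u} give
$$
|u(t,x)-u(t,y)|\le Cr(1+I(r)),\qquad r=|x-y|\le1 .
$$
The noise cancels in the difference $Y_t(x)-Y_t(y)$. Hence, for $\lambda\ge1$, this difference needs at least the time
$$
\tau(\lambda)=c\int_{\sqrt\lambda}^\lambda\frac{d\mu}{1+I(e^{-\mu})}
$$
to grow from $e^{-\lambda}$ to $e^{-\sqrt\lambda}$. By \eqref{FK},
$$
m(e^{-\lambda})\le Ae^{-\sqrt\lambda}+2Ae^{-\tau(\lambda)}.
$$
We use this twice. The trivial bound $I(e^{-\mu})\le2A\mu$ gives $m(e^{-\lambda})\le C\lambda^{-a}$ for some $a\in(0,1)$. Then $I(e^{-\mu})\le C\mu^{1-a}$, so that $\tau(\lambda)\ge c(\lambda^a-\lambda^{a/2})$ and $m(e^{-\lambda})$ is integrable in $\lambda$.

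Thus $I\le C$, and $u$ is Lipschitz with a constant $\Lambda_0\ge1$. With $\beta=1/(2\Lambda_0)$, formula \eqref{FK} now gives $m(r)\le2A\int_0^\infty e^{-t}(re^{\Lambda_0t})^\beta dt\le4Ar^\beta$. The Schauder estimate completes the proof.
\end{proof}

Combining this lemma with Theorem~\ref{T:grad} of the Appendix, we obtain the basic property of stationary solutions.

\begin{cor}\label{C:morrey}
There are $D$ and $\delta\in(0,1)$, depending only on $A$, such that the vorticity of every $u\in\mathcal R_\nu(g)$ belongs to $W^{1,1}$ and satisfies
\begin{equation}\label{morrey}
\int_{B_r(x_0)}|\nabla\omega|\,dx\le Dr^{1+\delta},\qquad x_0\in\mathbb R^2,\quad0<r\le1 .
\end{equation}
\end{cor}

\section{Dimension estimates}

The linearization at $u\in\mathcal R_\nu(g)$ is the operator
$$
\mathcal Lw=\nu\Delta w-u\cdot\nabla w-w-v\cdot\nabla\omega,\qquad v=\nabla^\perp\Delta^{-1}w,
$$
in the space $L^1_0$ of integrable functions with mean value zero. We shall see that the last term is compact in $L^1_0$. The other terms generate a semigroup of norm at most $e^{-t}$. Hence the spectrum of $\mathcal L$ in $\operatorname{Re}\sigma>-1$ consists of isolated eigenvalues of finite multiplicity. For $\nu>0$ these are the usual eigenvalues, and for $\nu=0$ they include all eigenvalues in this half-plane with $v\in H^1$.

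Fractal dimensions are taken in $H^1$. In the original variables $L^2$ is to be replaced below by $(L/\ell)^2$.

\begin{thm}\label{T:upper}
For all $g\in\mathcal G(A,1)$ and $0\le\nu\le1$ the following holds.

1) $n(u)\le CL^2$ for every $u\in\mathcal R_\nu(g)$.

2) $\dim_F\mathcal R_\nu(g)\le CL^2$.

3) Let $u_2\in\mathcal R_\nu(g)$, and let $u_1(t)$, $t\ge0$, be a solution of \eqref{NS} with bounded vorticity. If the Fourier coefficients of $u_1(t)-u_2$ with wave vectors $|k|\le C$ tend to zero as $t\to\infty$, then $u_1(t)\to u_2$ in $H^1$. In particular, at most $CL^2$ modes determine a stationary solution.
\end{thm}

\begin{thm}\label{T:attr}
Let $\mathscr K$ be a set of complete trajectories invariant under time shifts, and let $\mathscr B=\mathscr K|_{t=0}$.

1) If \eqref{morrey} holds on $\mathscr B$ with some $D$ and $\delta\in(0,1)$, then $\dim_F\mathscr B\le C(A,D,\delta)L^2$.

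2) Let $\nu=0$. Suppose that there are $h\in[0,1)$ and $D_0\ge1$ such that, for every trajectory in $\mathscr K$ and every segment $I$ of length at most $1$, the length of $Y_t(I)$ does not exceed $D_0e^{ht}$, $t\ge0$. Then $\dim_F\mathscr B\le C(A,D_0,h)L^2$.
\end{thm}

Thus $\mathscr A_0$ can be infinite dimensional only if the flows on it stretch material lines at an exponential rate of at least $\gamma$.

Both theorems follow from one squeezing estimate. Let $v$ be either the difference $u_1-u_2$ of two complete trajectories, or a solution of the linearization at a stationary solution $u_1=u_2$. In both cases $v$ and $w=\curl v$ satisfy
\begin{align}
\partial_tw+u_1\cdot\nabla w+w-\nu\Delta w&=-v\cdot\nabla\omega_2,\label{w}\\
\partial_tv+v-\nu\Delta v&=-\mathbb P\left[(u_1,\nabla)v+(v,\nabla)u_2\right],\label{v}
\end{align}
where $\mathbb P$ is the Leray projection. We assume that $\omega_2$ satisfies \eqref{morrey}, and we allow the constants to depend on $D$ and $\delta$.

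Let $\chi\in C_0^\infty(\mathbb R^2)$ be radial, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. For $0<\varepsilon\le1$ let $\Pi$ be the Fourier multiplier $\chi(\varepsilon k)$. Then
$$
(1-\Pi)v=K_\varepsilon*w,\qquad|K_\varepsilon(x)|\le C|x|^{-1}(1+|x|/\varepsilon)^{-3},
$$
where the convolution is over $\mathbb R^2$. Summing \eqref{morrey} over dyadic annuli we obtain
\begin{equation}\label{kato}
\sup_y\int_{\mathbb R^2}|K_\varepsilon(x-y)|\,|\nabla\omega_2(x)|\,dx\le C\varepsilon^\delta .
\end{equation}
This is a condition of Kato type \cite{AS}. By Fubini's theorem it gives
$$
\|(1-\Pi)v\cdot\nabla\omega_2\|_1\le C\varepsilon^\delta\|w\|_1 .
$$
Since $\Pi$ has finite rank, this proves the compactness claimed above. We now fix $\varepsilon$ so that $C\varepsilon^\delta\le1/4$. The range $Z$ of $\Pi$ on divergence free fields with mean value zero has dimension at most $CL^2$.

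Next, $\Pi v$ is the convolution of itself with a fixed Schwartz function, so that $\|\Pi v\cdot\nabla\omega_2\|_1\le C\|\Pi v\|_1$. Incompressible transport and diffusion do not increase the $L^1$ norm. Hence \eqref{w} yields
\begin{equation}\label{squeeze}
\|w(t)\|_1\le e^{-3t/4}\|w(0)\|_1+C\int_0^te^{-3(t-s)/4}\|\Pi v(s)\|_1\,ds .
\end{equation}
We use the norm $\|v\|_X=\|\Pi v\|_1+\|w\|_1$, and note that $\|v\|_1\le C\|v\|_X$. The following covering argument is of Ladyzhenskaya's type \cite{Lad,MP}.

\begin{lem}\label{L:cover}
Let $\mathcal V$ be a family of functions on $[0,4]$ such that the difference of any two of them is a function $v$ as above. Suppose that the set of their values at $t=0$ has $X$-diameter at most $d$. Then $\mathcal V$ can be split into at most $e^{CL^2}$ parts so that the values of each part at $t=4$ have $X$-diameter at most $d/4$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{v} is $\mathbb P\Div$ applied to a tensor bounded by $C|v|$, by Lemma~\ref{L:u}. The kernel of $\Pi\mathbb P\Div$ is bounded and decays like $|x|^{-3}$, so it is integrable. Therefore $\|\partial_t\Pi v\|_1\le C\|v\|_X$. Together with \eqref{squeeze} this gives
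$$
\|v(t)\|_X+\|\partial_t\Pi v(t)\|_1\le C\|v(0)\|_X,\qquad0\le t\le4 .
$$
Let $t_j=4j/J$, $0\le j\le J$. If the constant $J$ is large enough, the last estimate and \eqref{squeeze} imply
$$
\|v(4)\|_X\le2e^{-3}\|v(0)\|_X+C_1\max_j\|\Pi v(t_j)\|_1 .
$$
We assign to each element of $\mathcal V$ its samples $(\Pi\,\cdot\,(t_j))_j$ in the space $Z^{J+1}$ with the norm $\max_j\|\cdot\|_1$. This space has dimension at most $CL^2$, and the samples form a set of diameter at most $Cd$. By comparison of volumes, this set splits into at most $e^{CL^2}$ parts of diameter at most $e^{-3}d/C_1$. It remains to note that $3e^{-3}<1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:attr}]
1) We apply Lemma~\ref{L:cover} $j$ times and use the invariance of $\mathscr K$. This covers $\mathscr B$ by $e^{jCL^2}$ sets of $X$-diameter at most $4^{-j}\operatorname{diam}\mathscr B$. Hence the fractal dimension of $\mathscr B$ in $X$ is at most $CL^2$. For differences of elements of $\mathscr B$ we have $\|w\|_2^2\le2A\|w\|_1$, so the dimension in $H^1$ is at most twice as large.

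2) Let $I$ have length $r\le1$. By Lemma~\ref{L:holder} and the assumption, the length of $Y_t(I)$ is at most
$$
\min(re^{\Lambda t},D_0e^{ht})\le D_0r^\delta e^{(\delta\Lambda+h)t}.
$$
We choose $\delta\in(0,1)$ with $\delta\Lambda+h<1$. By \eqref{FK}, the restriction of $\omega$ to $I$ is absolutely continuous and its variation is at most $Cr^\delta$. Integrating over horizontal and vertical segments we obtain \eqref{morrey}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
By Corollary~\ref{C:morrey}, all the above constants depend only on $A$ when $u_2$ is stationary.

1) Let $E$ be a real finite dimensional invariant subspace of $\mathcal L$ on which the spectrum lies in $\operatorname{Re}\sigma\ge0$. The determinant of $e^{4\mathcal L}$ on $E$ is at least $1$. By Lemma~\ref{L:cover} with $d=2$, the image of the unit $X$-ball of $E$ is covered by $e^{CL^2}$ balls of radius $1/2$. Comparing volumes we find $1\le e^{CL^2}2^{-\dim E}$, that is, $\dim E\le CL^2$.

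2) This is a special case of Theorem~\ref{T:attr}.

3) Estimate \eqref{squeeze} uses only \eqref{morrey} for $\omega_2$, so it applies to $u_1-u_2$. It shows that $\|w(t)\|_1\to0$, and $w$ is bounded in $L^\infty$.
\end{proof}

\begin{rem}
The assumption of Theorem~\ref{T:attr}, 2) holds for all complete trajectories that stay in a small $L^\infty$ neighbourhood of a stationary shear flow $u_*=(U(x_2),0)$. Indeed, by Lemma~\ref{L:holder} and interpolation, $\eta=\sup|\nabla u-\nabla u_*|$ is then small. In the norm $\kappa|\xi_1|+|\xi_2|$ tangent vectors grow at a rate of at most $\kappa\Lambda+C\eta/\kappa$, which is less than $1/2$ for $\kappa=\sqrt\eta$.
\end{rem}

\section{A sharp lower bound}

The lower bound in \eqref{main} comes from Kolmogorov flows. The method is that of \cite{MS,Liu,IMT,IZ}. We give the argument in a form that includes $\nu=0$.

\begin{thm}\label{T:lower}
There is an absolute constant $A_0$ with the following property. Let $A\ge A_0$, let $L=2\pi s$ with an integer $s\ge2$, and let $g=(A\sin x_2,0)$. Then for all $0\le\nu\le1$ the stationary solution $u=g/(1+\nu)$ has at least $s^2/120$ linearly independent eigenfunctions with positive eigenvalues.
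\end{thm}

\begin{proof}
With $\Omega=A/(1+\nu)\ge A/2$ the eigenvalue problem reads
$$
(\sigma+1-\nu\Delta)w+\Omega\sin x_2\,\partial_{x_1}(1+\Delta^{-1})w=0 .
$$
We fix $(\xi,\eta)\in s^{-1}\mathbb Z^2$ with $1/2\le\xi\le2/3$ and $|\eta|\le1/10$. There are at least $s^2/120$ such pairs. We look for
$$
w=\sum_{n\in\mathbb Z}\frac{e_n}{1-k_n^{-2}}\,e^{i(\xi x_1+(\eta+n)x_2)},\qquad k_n^2=\xi^2+(\eta+n)^2 .
$$
Different pairs give disjoint Fourier supports. The coefficients must satisfy
$$
d_ne_n+e_{n-1}-e_{n+1}=0,\qquad d_n=\frac{2(\sigma+1+\nu k_n^2)}{\Omega\xi(1-k_n^{-2})}.
$$
Here $k_0^2<1/2$ and $k_n^2\ge1.06$ for $n\ne0$. Thus for $\sigma\ge0$ we have $d_0<0$, while the other $d_n$ are bounded below by a positive number.

For $n\ge1$ the continued fractions $\rho_{\pm n}=1/(d_{\pm n}+\rho_{\pm(n+1)})$ therefore converge and depend continuously on $\sigma$. They satisfy $\rho_{\pm n}\rho_{\pm(n+1)}\le1/(1+d_{\pm n}d_{\pm(n+1)})$. We set $e_0=1$ and $e_{\pm n}=\mp\rho_{\pm n}e_{\pm(n-1)}$. This sequence decays exponentially and solves the recurrence for $n\ne0$. It solves it for $n=0$ if
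\begin{equation}\label{disp}
\rho_1+\rho_{-1}=|d_0| .
\end{equation}

As $\sigma\to\infty$ the left-hand side tends to $0$ and the right-hand side to $\infty$. For $\sigma=0$ we have $d_{\pm2}>|d_0|$, because $k_0^2/(1-k_0^2)<1$. We also have $d_{\pm1}d_{\pm2}\le1$ if $A_0$ is large enough. Hence
$$
\rho_{\pm1}>\frac{d_{\pm2}}{1+d_{\pm1}d_{\pm2}}>\frac{|d_0|}2,
$$
and \eqref{disp} has a root $\sigma>0$.
\end{proof}

\section{Number and stability of stationary solutions}

In this section the constants may depend on $L$.

\begin{thm}\label{T:finite}
Let $\curl g_0$ be Lipschitz. There is a finite dimensional space $H$ of divergence free trigonometric polynomials with mean value zero such that, for almost every $a\in H$ with $\|a\|_{C^2}\le1$,
$$
\#\mathcal R_\nu(g_0+a)\le\#\mathcal R_0(g_0+a)<\infty\quad\text{for all sufficiently small }\nu .
$$
\end{thm}

The proof in \cite{FT} applies the Sard--Smale theorem to a smooth Fredholm map. No such map is available for $\nu=0$, and we work with chords of the solution set instead.

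\begin{proof}
We choose $A$ so that $g_0+a\in\mathcal G(A,1)$ whenever $\|a\|_{C^2}\le1$. By section~2, the set $\mathcal S$ of triples $(\nu,g,u)$ with $\nu\in[0,1]$, $g\in\mathcal G(A,1)$ and $u\in\mathcal R_\nu(g)$ is compact with respect to uniform convergence of $g$, $u$ and $\omega$.

\smallskip\noindent\textbf{Reduction.}
Take two triples with the same $\nu$. Put $b=g_1-g_2$, $v=u_1-u_2$, $\xi=\Pi v$, and
$$
R=(1+u_1\cdot\nabla-\nu\Delta)^{-1},\qquad Qw=(K_\varepsilon*w)\cdot\nabla\omega_2 .
$$
These operators preserve $L^1_0$, and in $L^1$ we have $\|R\|\le1$, $\|Q\|\le1/4$. Subtracting the vorticity equations we obtain
\begin{equation}\label{wxi}
w=(1+RQ)^{-1}R\,(\curl b-\xi\cdot\nabla\omega_2).
\end{equation}
Applying $\Pi\nabla^\perp\Delta^{-1}$ we arrive at a linear relation in $Z$,
\begin{equation}\label{MB}
M\xi=Bb,
\end{equation}
where $B$ collects the term with $b$, and $M$ is the identity plus the term with $\xi$.

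We claim that $M$, and $Bb$ for each fixed smooth $b$, depend continuously on $(\nu,u_1,\omega_2)$. Their components are obtained by pairing $\curl b$ or $\xi\cdot\nabla\omega_2$ with
$$
\sum_{n\ge0}(-1)^nR^*(Q^*R^*)^n\varphi,
$$
where $\varphi$ is a trigonometric polynomial. The operator $R^*$ acts in $C(\T)$ and is strongly continuous in $(\nu,u_1)$, by the representation \eqref{FK} with drift of the opposite sign. The operator $Q^*$ is the convolution of $\varphi\nabla\omega_2$ with $-K_\varepsilon$. It also acts in $C(\T)$ and is strongly continuous in $\omega_2$. Indeed, the part of the kernel in $|x|\le r$ contributes $O(r^\delta)$ by \eqref{morrey}. For the rest we use that uniform convergence of $\omega_2$ implies weak convergence of the bounded measures $\nabla\omega_2\,dx$. Since $\|Q^*R^*\|\le1/4$, the claim follows.

The range of $R$ contains all smooth functions with mean value zero, and $1+RQ$ is invertible in $L^1_0$. Hence $B$ has dense range in $Z$. Since $\dim Z<\infty$, it maps the trigonometric polynomials of some degree onto $Z$. By continuity and compactness there is one space $H$ such that $B(H)=Z$ whenever the two triples coincide. We fix this $H$ and put $d=\dim H$.

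\smallskip\noindent\textbf{The solution set.}
Consider the compact set
$$
\Gamma=\{(a,\Pi u):\ a\in H,\ \|a\|_{C^2}\le1,\ u\in\mathcal R_0(g_0+a)\}\subset H\times Z,
$$
and let $\pi$ be the projection onto $H$. By \eqref{wxi} a point of $\Gamma$ determines $u$, and by compactness it does so continuously. For $z\in\Gamma$ let $M_z$, $B_z$ be the operators obtained when both triples correspond to $z$. The space
$$
N_z=\{(b,\xi)\in H\times Z:\ M_z\xi=B_zb\}
$$
has dimension $d$. Let $\kappa\in(0,1)$. By \eqref{MB} and continuity, the part of $\Gamma$ in a small neighbourhood of $z$ is the graph of a $\kappa$-Lipschitz map defined on a subset of $N_z$. In particular the Hausdorff measure $\mathcal H^d(\Gamma)$ is finite.

We call $z$ degenerate if $\det M_z=0$. In this case $\pi|_{N_z}$ is singular. We extend the Lipschitz map to all of $N_z$ by Kirszbraun's theorem. Its graph map followed by $\pi$ then has Jacobian at most $C_d\kappa$. By the area formula, $|\pi(E)|\le C_d\kappa\,\mathcal H^d(E)$ for every Borel subset $E$ of $\Gamma$ in this neighbourhood.

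The degenerate points form a compact set, which we partition into finitely many such sets $E$. Its projection therefore has measure at most $C_d\kappa\,\mathcal H^d(\Gamma)$. Letting $\kappa\to0$ we see that this measure is zero.

Let $a$ lie outside this null set, and let $u\in\mathcal R_0(g_0+a)$. The operator $M$ remains invertible for small $\nu\ge0$ and for $u_1,u_2$ near $u$. With $b=0$, relations \eqref{MB} and \eqref{wxi} give $\xi=0$ and $w=0$. So a fixed neighbourhood of $u$ contains at most one element of $\mathcal R_\nu(g_0+a)$ for each small $\nu\ge0$. Since $\mathcal S$ is compact, $\mathcal R_0(g_0+a)$ is finite, and for small $\nu$ these neighbourhoods cover $\mathcal R_\nu(g_0+a)$.
\end{proof}

The next theorem shows that, for $\nu=0$, the eigenvalues counted by $n(u)$ are the only obstruction to stability, however strong the saddle points are.

\begin{thm}\label{T:stab}
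Let $u_*\in\mathcal R_0(g)$ and $n(u_*)=0$. There are $c,C>0$ with the following property. For every $A_1$ there is $\eta>0$ such that every solution of the damped Euler system with $\|\omega(0)\|_\infty\le A_1$ and $\|\omega(0)-\omega_*\|_1\le\eta$ satisfies
$$
\|\omega(t)-\omega_*\|_1\le Ce^{-ct}\|\omega(0)-\omega_*\|_1,\qquad t\ge0 .
$$
\end{thm}

\begin{proof}
The operator $\mathcal L$ is a compact perturbation of the generator of a semigroup of norm $e^{-t}$. Hence the essential growth bound of $e^{t\mathcal L}$ is at most $-1$ (see \cite{EN}). Since $n(u_*)=0$, we have $\|e^{t\mathcal L}\|\le Ce^{-c_0t}$ for some $c_0\in(0,1/2]$.

The difference $w=\omega-\omega_*$ solves \eqref{w} with $u_1=u$, $u_2=u_*$. We regard this as a linear equation for $w$ with solution operator $U(t)$. Its norm in $L^1$ is at most $e^{Ct}$.

Fix $t_1$. If $u\to u_*$ uniformly on $[0,t_1]\times\T$, then the flows converge uniformly, because $u_*$ is Lipschitz. The adjoint of $w\mapsto v\cdot\nabla\omega_*$ is bounded in $C(\T)$. The Duhamel series for the adjoint equation then shows that $U(t)^*\varphi\to(e^{t\mathcal L})^*\varphi$ uniformly on $[0,t_1]\times\T$ for each trigonometric polynomial $\varphi$. Therefore
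$$
\|\Pi v(t)\|_1\le(Ce^{-c_0t}+o(1))\|w(0)\|_1,\qquad t\le t_1 .
$$
By \eqref{squeeze}, $\|w(t_1)\|_1\le(C'e^{-c_0t_1}+o(1))\|w(0)\|_1$. We choose $t_1$ so that $C'e^{-c_0t_1}\le1/4$.

Finally, $\|v\|_\infty^2\le C\|w\|_1\|w\|_\infty$, and $\|\omega(t)\|_\infty\le\max(A,A_1)$ for all $t$. So the term $o(1)$ is less than $1/4$ if $\eta$ is small. Then $\|w(t_1)\|_1\le\frac12\|w(0)\|_1$, and we iterate.
\end{proof}

\section{Appendix}

We prove the gradient inequality used in section~2. The velocity field here is given and need not solve any equation.

\begin{thm}\label{T:grad}
Let $u$ be a time independent, periodic, divergence free field on $\mathbb R^2$ with
$$
|u|\le\Lambda,\qquad|\nabla u|\le\Lambda,\qquad|\nabla u(x)-\nabla u(y)|\le2\Lambda|x-y|^\beta,\qquad\Lambda\ge1 .
$$
Let $f$ be periodic with $|f|,|\nabla f|\le1$, and let $0\le\nu\le1$. There are $q>1$, $\delta\in(0,1)$ and $C$, depending only on $\Lambda$ and $\beta$, such that the bounded solution of
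$$
u\cdot\nabla\theta+\theta-\nu\Delta\theta=f
$$
satisfies, for all $x_0\in\mathbb R^2$ and $0<r\le1$,
\begin{equation}\label{grad}
\|\nabla\theta\|_{L^q(B_1(x_0))}\le C,\qquad\int_{B_r(x_0)}|\nabla\theta|\,dx\le Cr^{1+\delta}.
\end{equation}
\end{thm}

Nothing is assumed about the stagnation set of $u$. The starting point is that $u$ itself solves the variational equation of its flow, so that the derivative of the flow is triangular in the frame $(u,u^\perp)$. This is the reason for the linear growth of autonomous planar flows away from stagnation points; see Bonicatto and Marconi \cite{BM} and Marconi \cite{Mar}. Here we need an estimate up to the stagnation set and uniform in $\nu$.

In the proof all constants depend only on $\Lambda$ and $\beta$. Decreasing $\beta$, we may assume that $2\beta\Lambda\le1$. We write $\theta_0$ for the solution with $\nu=0$ and $\Phi_t$ for the flow of $-u$. The maps $Y_t$ are those in \eqref{FK}. For each realization of $W$ they are area preserving $C^1$ diffeomorphisms of $\mathbb R^2$.

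\begin{lem}\label{L:visc}
For $0<\nu\le1$,
\begin{equation}\label{visc}
|\theta-\theta_0|+\sqrt\nu\,|\nabla\theta|\le C\nu^{\beta/2},\qquad|u\cdot\nabla\theta|\le C(|u|+\sqrt\nu)^\beta .
\end{equation}
\end{lem}

\begin{proof}
Gronwall's inequality gives
$$
|Y_t(x)-Y_t(y)|\le e^{\Lambda t}|x-y|,\qquad|Y_t-\Phi_t|\le e^{\Lambda t}\sqrt{2\nu}\sup_{s\le t}|W_s|,\qquad|\Phi_t(x)-x|\le e^{\Lambda t}|u(x)| .
$$
Since $|f(x)-f(y)|\le2|x-y|^\beta$ and $\beta\Lambda\le1/2$, formula \eqref{FK} yields
\begin{equation}\label{three}
|\theta(x)-\theta(y)|\le4|x-y|^\beta,\qquad|\theta-\theta_0|\le C\nu^{\beta/2},\qquad|\theta_0-f|\le4|u|^\beta .
\end{equation}

Let $X(t)$ be the trajectory of $u$ with $X(0)=x_0$. For $-1\le t\le0$ and $|\xi|\le2$ the function
$$
h(t,\xi)=\theta(X(t)+\sqrt\nu\,\xi)-\theta_0(X(t))
$$
is bounded by $C\nu^{\beta/2}$ and solves
$$
\partial_th+\frac{u(X+\sqrt\nu\,\xi)-u(X)}{\sqrt\nu}\cdot\nabla_\xi h+h-\Delta_\xi h=f(X+\sqrt\nu\,\xi)-f(X).
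$$
The drift and its $\xi$-gradient are bounded by $2\Lambda$. The right-hand side and its $\xi$-gradient are bounded by $2\sqrt\nu$. We apply the interior parabolic $W^{2,1}_5$ estimate, first to $h$ and then to $\nabla_\xi h$, and use the Sobolev embedding. At $(t,\xi)=(0,0)$ this gives
$$
\sqrt\nu\,|\nabla\theta(x_0)|+\nu|\Delta\theta(x_0)|\le C\nu^{\beta/2}.
$$
The last bound in \eqref{visc} follows from $u\cdot\nabla\theta=f-\theta+\nu\Delta\theta$ and \eqref{three}.
\end{proof}

We now choose $T\ge1$ so large that
$$
e^{-T}b^2\le\frac14,\qquad b:=3(1+\Lambda T')+1,\qquad T':=T+1 .
$$
We put $\W=1+\sup_{s\le T'}|W_s|$. For $t\le T'$,
\begin{equation}\label{close}
|Y_t-\Phi_t|\le C\sqrt\nu\,\W,\qquad|\nabla Y_t-\nabla\Phi_t|\le C\nu^{\beta/2}\W,\qquad\nabla\Phi_t(x)u(x)=u(\Phi_t(x)).
\end{equation}
We separate the points at which the flow is slow and almost does not stretch:
$$
S=\{x:\ |u(x)|\le\eta,\ |\det\nabla u(x)|\le T'^{-2}\}.
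$$
For $x\in S$ the matrix $B=\nabla u(x)$ is trace free. With $\mu^2=-\det B$ we have $e^{-tB}=\cosh(\mu t)I-\mu^{-1}\sinh(\mu t)B$, so that $|e^{-tB}|\le b-1$ for $t\le T'$. Moreover $|\Phi_t(x)-x|\le C\eta$, and hence $|\nabla\Phi_t(x)-e^{-tB}|\le C\eta^\beta$. We fix $\eta>0$ so small that
\begin{equation}\label{slow}
|\nabla\Phi_t(x)|\le b,\qquad x\in S,\quad t\le T' .
\end{equation}

Let $G=|u|^{\beta-2}$ outside $S$ and $G=0$ on $S$, and let $q=1+\beta/2$. Then
\begin{equation}\label{G}
\|G\|_{L^q(B_1(x_0))}\le C .
\end{equation}
Indeed, $G$ is bounded where $|u|>\eta$. The set $B_1(x_0)\cap\{|\det\nabla u|>T'^{-2}\}$ is covered by a bounded number of discs on which $u$ is uniformly bi-Lipschitz. On each of them we take $u$ as the new variable and use that $q(2-\beta)<2$.

\begin{lem}\label{L:sub}
There are constants $K,M\ge1$, $\nu_0>0$ and $C$ with the following property. For $0<\nu\le\nu_0$ put
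$$
\rho=|u|+K\sqrt\nu,\qquad V=\rho^{-1}(|\nabla\theta|-M)_+ .
$$
Then there is a random variable $\Xi$ with $0\le\Xi\le C\W^2$ and $\E\,\Xi\le1/2$ such that
\begin{equation}\label{sub}
V(x)\le\E\left[\Xi\,V(Y_t(x))\right]+CG(x),\qquad x\in\mathbb R^2,\quad T\le t\le T' .
\end{equation}
\end{lem}

\begin{proof}
We differentiate the identity $\theta=e^{-t}\E\,\theta(Y_t)+\E\int_0^te^{-s}f(Y_s)\,ds$. With $M=2T'e^{\Lambda T'}$ and $\zeta=\nabla\theta(Y_t(x))$ this gives
\begin{equation}\label{diff}
|\nabla\theta(x)|\le e^{-T}\E\,|\nabla Y_t(x)^\top\zeta|+\frac M2,\qquad|\zeta|\le M+\rho(Y_t)V(Y_t).
\end{equation}
Here and below $Y_t=Y_t(x)$.

If $x\in S$, then \eqref{close} and \eqref{slow} give
$$
|\nabla Y_t(x)|\le b+C\nu^{\beta/2}\W,\qquad\rho(Y_t)\le(b+C_1K^{-1}\W)\rho(x),
$$
where $C_1$ does not depend on $K$. We fix $K$ so that $C_1K^{-1}\E\W\le1/8$, and from now on the constants may depend on $K$. We set
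$$
\Xi=\frac14+C_1K^{-1}\W+C_2\nu^{\beta/2}\W^2 .
$$
The constant $C_2$ is taken large enough for the two comparisons with $\Xi$ made below. After that we choose $\nu_0$ so that $\E\,\Xi\le1/2$.

\smallskip\noindent\textbf{Points of $S$.}
Both $e^{-T}|\nabla Y_t|$ and $e^{-T}|\nabla Y_t|\,\rho(Y_t)/\rho(x)$ are at most $\Xi$. Hence \eqref{diff} gives
$$
|\nabla\theta(x)|\le M+\rho(x)\,\E[\Xi\,V(Y_t)],
$$
which is \eqref{sub}.

\smallskip\noindent\textbf{Points outside $S$.}
If $|u(x)|\le K\sqrt\nu$, then $V(x)\le C\nu^{\beta/2-1}\le CG(x)$ by \eqref{visc}.

Let $|u(x)|>K\sqrt\nu$, and put $y=\Phi_t(x)$, $J=\nabla\Phi_t(x)$. By \eqref{close}, $|u(y)|$ is comparable with $|u(x)|$, and
\begin{equation}\label{compare}
|\rho(Y_t)-|u(y)||\le C\sqrt\nu\,\W,\qquad\frac{|u(x)|}{C\W}\le\rho(Y_t)\le C\W|u(x)| .
\end{equation}
Since $Ju(x)=u(y)$ and $\det J=1$, we have $J^\top u(y)^\perp=u(x)^\perp$. Decomposing $\zeta$ in the frame $u(y)$, $u(y)^\perp$, we obtain
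\begin{equation}\label{frame}
|J^\top\zeta|\le\frac{|u(x)|}{|u(y)|}\,|\zeta|+C\,\frac{|\zeta\cdot u(y)|}{|u(y)|}.
\end{equation}
By \eqref{visc}, \eqref{close} and \eqref{compare},
$$
|\zeta\cdot u(y)|\le C\rho(Y_t)^\beta+C\sqrt\nu\,\W|\zeta|\le C\W|u(x)|^\beta,\qquad
\sqrt\nu\,V(Y_t)\le\frac{C\nu^{\beta/2}}{\rho(Y_t)}\le C\W|u(x)|^{\beta-1}.
$$
The second of these bounds, \eqref{diff} and \eqref{compare} give $|\zeta|\le|u(y)|V(Y_t)+C\W^2|u(x)|^{\beta-1}$. Substituting into \eqref{frame} we find
$$
|J^\top\zeta|\le|u(x)|V(Y_t)+C\W^2|u(x)|^{\beta-1}.
$$
In addition, by \eqref{close}, \eqref{diff} and \eqref{compare},
$$
|(\nabla Y_t-J)^\top\zeta|\le C\W+C\nu^{\beta/2}\W^2|u(x)|V(Y_t).
$$
We insert the last two estimates into \eqref{diff} and divide by $\rho(x)\ge|u(x)|$. Since $e^{-T}(1+C\nu^{\beta/2}\W^2)\le\Xi$, we obtain \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:grad}]
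For $\nu\ge\nu_0$ the gradient is bounded by \eqref{visc}. Let $0<\nu\le\nu_0$.

\smallskip\noindent\textbf{The $L^q$ bound.}
Put $\varphi(x)=e^{-\kappa|x-x_0|}$. The norm $\|\varphi V\|_{L^q(\mathbb R^2)}$ is finite, because $V$ is bounded. The map $Y_T$ preserves area and moves points by at most $C\W$. Hence \eqref{sub}, \eqref{G} and Minkowski's inequality give
$$
\|\varphi V\|_{L^q(\mathbb R^2)}\le\E\left[\Xi\,e^{C\kappa\W}\right]\|\varphi V\|_{L^q(\mathbb R^2)}+C_\kappa .
$$
For a small $\kappa$, independent of $\nu$, the expectation is at most $3/4$. Therefore
\begin{equation}\label{V}
\|V\|_{L^q(B_1(x_0))}\le C\quad\text{for all }x_0 .
\end{equation}
Since $|\nabla\theta|\le M+\rho V$, the first bound in \eqref{grad} follows.

\smallskip\noindent\textbf{The bound on small discs.}
Let $B=B_r(x_0)$ and $\delta=1-1/q<\beta$. If $r\le\sqrt\nu$, then \eqref{visc} gives $\int_B|\nabla\theta|\,dx\le Cr^{1+\beta}$.

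Let $r\ge\sqrt\nu$, and put $\tau=|u(x_0)|+r$. Then $\rho\le C\tau$ on $B$. We integrate \eqref{sub} over $B$ and over $t\in[T,T']$. Since $Y_t$ preserves area, we obtain
\begin{equation}\label{split}
\int_B|\nabla\theta|\,dx\le Cr^2+C\tau\int_BG\,dx+C\tau\,\E\left[\Xi\int_{\mathbb R^2}V\Theta\,dy\right],\qquad\Theta(y)=\int_T^{T'}\mathbf 1_{Y_t(B)}(y)\,dt .
\end{equation}
If $|u(x_0)|\ge2\Lambda r$, then $|u|\ge\tau/4$ on $B$, and the term with $G$ is at most $C\tau^{\beta-1}r^2\le Cr^{1+\beta}$. Otherwise $\tau\le Cr$, and this term is at most $Cr^{1+2\delta}$ by \eqref{G} and H\"older's inequality.

The function $\Theta$ has integral $\pi r^2$ and is supported in a disc of radius $C\W$. We claim that
\begin{equation}\label{theta}
\Theta\le C\W r/\tau .
\end{equation}
If $y\in Y_t(B)$, then $\Phi_{-t}(y)\in B_R(x_0)$ with $R=C\W r\ge r$, by \eqref{close} and $\sqrt\nu\le r$. So we have to estimate the time that the trajectory $t\mapsto\Phi_{-t}(y)$ of $u$ spends in $B_R(x_0)$ during a unit time interval.

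If $|u(x_0)|\le8\Lambda R$, then $\tau\le CR$, and \eqref{theta} follows from $\Theta\le1$. Otherwise $\tau\le2|u(x_0)|$. Along the trajectory we have $|\frac d{dt}u|\le\Lambda|u|$. Hence, once it is in $B_R(x_0)$, its velocity stays within $|u(x_0)|/2$ of $u(x_0)$ for the time $1/(8\Lambda)$. During this time it spends at most $4R/|u(x_0)|$ in the disc. A unit interval is covered by a bounded number of such intervals, and \eqref{theta} follows.

By H\"older's inequality, \eqref{V} and \eqref{theta},
$$
\tau\int_{\mathbb R^2}V\Theta\,dy\le C\W^2\tau\left(\frac{\W r}\tau\right)^{1/q}r^{2\delta}\le C\W^3r^{1+\delta},
$$
where we used $\tau^{1-1/q}\le C$ and $1/q+2\delta=1+\delta$. All moments of $\W$ are finite, so \eqref{split} gives the second bound in \eqref{grad}.

Finally, $\theta\to\theta_0$ uniformly as $\nu\to0$, by \eqref{visc}. The gradients converge weakly in $L^q_{\mathrm{loc}}$, and both bounds pass to the limit. This proves the theorem for $\nu=0$.
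\end{proof}

\end{document}
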